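\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ph}{\varphi}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Fusion-stable finite sets form a free monoid]
{A short proof that fusion-stable finite sets form a free monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reeh's theorem that the stable finite sets of a
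saturated fusion system form a free abelian monoid, with one generator for each
conjugacy class of subgroups. By restricting to normalizers, we show that
stability is a triangular system of linear equations in the numbers of orbits.
Each conjugacy class contributes one free variable, and every other variable is
a non-negative integral combination of earlier ones. The theorem can be read off
from these equations, as can a formula without signs for the generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $X$ be a finite
$S$-set. A subgroup $P\leq S$ acts on $X$ by restriction, which gives a $P$-set
$X|_P$. It also acts through any homomorphism $\ph\colon P\to S$, which gives a
$P$-set $\ph^*X$. One calls $X$ \emph{$G$-stable} if these two $P$-sets are
isomorphic whenever $\ph$ is conjugation by an element of $G$. Reeh
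\cite{Reeh}, confirming a conjecture of Gelvin, proved that $G$-stable sets
decompose uniquely into irreducible ones, and that the irreducible ones are
indexed by the $G$-conjugacy classes of subgroups of $S$. Here a stable set is
\emph{irreducible} if it is non-empty and is not a disjoint union of two
non-empty stable sets.

The result holds for every saturated fusion system $\cF$ over $S$, the group
case being $\cF=\cF_S(G)$. A finite $S$-set $X$ is \emph{$\cF$-stable} if
\begin{equation}\label{eqStable}
\ph^*X\cong X|_P\qquad\text{for every morphism $\ph\colon P\to S$ of $\cF$.}
\end{equation}
Write $A_+(\cF)$ for the monoid of isomorphism classes of such sets under
disjoint union, and $c_Q(X)$ for the number of orbits of $X$ isomorphic to
$S/Q$. We put $\N=\{0,1,2,\dotsc\}$.

\begin{thmA}[Reeh]
Let $\cF$ be a saturated fusion system over a finite $p$-group $S$, and let
$\cP$ consist of one fully normalized subgroup from each $\cF$-conjugacy class.
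Then
\[A_+(\cF)\longrightarrow \N^{\cP},\qquad X\longmapsto (c_P(X))_{P\in\cP},\]
is an isomorphism of monoids. In particular, the irreducible $\cF$-stable sets
correspond bijectively to the $\cF$-conjugacy classes of subgroups, and each
$\cF$-stable set is a disjoint union of irreducible ones in exactly one way, up
to isomorphism and order.
\end{thmA}

Reeh's proof builds the generators by a stabilization procedure that goes back
to Broto, Levi and Oliver \cite[Section 5]{BLO}: one descends through the
subgroups and adds orbits until the numbers of fixed points agree. Three things
must then be proved. A congruence shows that the number of orbits to be added is
an integer \cite[Lemma 4.6]{Reeh}. An inequality, obtained by
inclusion-exclusion, shows that it is non-negative \cite[Lemma 4.7]{Reeh}.
Finally, an index computation in the ghost ring shows that the resulting sets
generate. Gelvin and Reeh \cite[Section 4]{GR} gave a second proof, which
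replaces the last step by a direct decomposition but keeps the stabilization
and the inequality.

The proof below needs neither the stabilization nor any of these three steps.
It describes all the stable sets at once.

\begin{thmB}
With $\cF$ and $\cP$ as above, one can extend $\cP$ to a list
$Q_1,\dotsc,Q_n$ of representatives for the $S$-conjugacy classes of subgroups,
and find numbers $m_{ij}\in\N$, such that a finite $S$-set $X$ is $\cF$-stable
if and only if
\[c_{Q_i}(X)=\sum_{j<i}m_{ij}\,c_{Q_j}(X)\qquad\text{for every }Q_i\notin\cP.\]
\end{thmB}

Theorem A follows by solving the equations in order. Each equation is a single
coordinate of \eqref{eqStable}, for a single morphism defined on the normalizer
of $Q_i$. Its coefficients lie in $\N$ because they count orbits, and a
comparison of dimensions shows that no further equations are needed.

Several ingredients come from the earlier work. Morphisms between normalizers
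are used in \cite{BLO,Reeh,GR} to compare numbers of fixed points. The
coordinates $c_P$ at fully normalized subgroups are Reeh's, and the rational
vector space of stable elements is used by Gelvin, Reeh and Yal\c{c}{\i}n
\cite[Section 3]{GRY} to compute his basis. The contribution of this note is to
compare numbers of \emph{orbits} of the normalizer, which gives an exact
identity in place of a congruence and an inequality. As a by-product we obtain
a formula for the generators with only non-negative terms, whereas the formula
in \cite[Theorem 1.2]{GRY} is an alternating sum.

The proof uses four standard lemmas, each of which is proved below in a few
lines. The argument itself is Section \ref{secProof}. Nothing after that
section is needed for Theorems A and B: Section \ref{secBasis} describes the
generators, and Appendix \ref{secGhost} recovers Reeh's exact sequence for the
ghost ring.

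\section{Fusion systems}

We fix terminology and recall the one consequence of saturation that we use. A
general reference is \cite[Part I]{AKO}.

\begin{dfn}
A \emph{fusion system} $\cF$ over a finite $p$-group $S$ is a category of
injective homomorphisms between the subgroups of $S$. It must contain all maps
induced by conjugation in $S$, and with each $\ph\colon P\to Q$ it must contain
the isomorphism $P\to\ph P$ and its inverse.
\end{dfn}

We write $Q\sim_\cF P$, and call the subgroups \emph{$\cF$-conjugate}, if they
are isomorphic in $\cF$. We write $Q\lesssim_\cF P$ if $\cF$ has a morphism
$Q\to P$. A subgroup $P$ is \emph{fully normalized} if it maximizes $|N_SP|$
within its $\cF$-conjugacy class, and \emph{fully centralized} if it maximizes
$|C_SP|$. Let $\kappa_x$ denote conjugation by $x$, and put
$\Aut_S(P)=\{\kappa_x|_P : x\in N_SP\}$ and $W_SP=N_SP/P$.

\begin{dfn}
We call $\cF$ \emph{saturated} when the following two axioms hold.
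\begin{enumerate}
\item Each fully normalized $P$ is fully centralized and has $\Aut_S(P)$ as a
Sylow $p$-subgroup of $\Aut_\cF(P)$.
\item Each isomorphism $\psi\colon Q\to P$ in $\cF$ with $P$ fully centralized
extends to a morphism $N_\psi\to S$ in $\cF$, where
$N_\psi=\{x\in N_SQ : \psi\kappa_x\psi^{-1}\in\Aut_S(P)\}$.
\end{enumerate}
\end{dfn}

If $S$ is a Sylow $p$-subgroup of a finite group $G$, the maps induced by
conjugation in $G$ form a saturated fusion system $\cF_S(G)$
\cite[Theorem I.2.3]{AKO}.

\begin{lem}[{\cite[Lemma 4.5]{RS}}]\label{lemNormalizer}
If $\cF$ is saturated, $P$ is fully normalized and $Q\sim_\cF P$, then some
morphism $N_SQ\to N_SP$ of $\cF$ carries $Q$ onto $P$.
\end{lem}

\begin{proof}
Take an isomorphism $\psi\colon Q\to P$ in $\cF$. Then $\psi\Aut_S(Q)\psi^{-1}$
is a $p$-subgroup of $\Aut_\cF(P)$. By axiom (i) and Sylow's theorem, after
composing $\psi$ with an element of $\Aut_\cF(P)$ we may assume that this
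subgroup lies in $\Aut_S(P)$. Now $N_\psi=N_SQ$, so $\psi$ extends to $N_SQ$ by
axiom (ii). The image of the extension normalizes $\psi Q=P$.
\end{proof}

\section{Orbits and marks for groups}

Let $S$ be a finite $p$-group, and let $Cl(S)$ be its set of conjugacy classes
of subgroups. The \emph{rational Burnside ring} $\Q A(S)$ is used here only as
a vector space. It has one basis element $[S/Q]$ for each class in $Cl(S)$, and
we write $c_Q$ for the corresponding coordinate. Decomposition into orbits
identifies the isomorphism classes of finite $S$-sets with the vectors whose
coordinates all lie in $\N$. The operations $X\mapsto X|_P$ and
$X\mapsto\ph^*X$ extend to linear maps $\Q A(S)\to\Q A(P)$, and the
\emph{marks} $\Phi_Q(X)=|X^Q|$ extend to linear forms.

\begin{lem}[Burnside]\label{lemMarks}
The map $\Phi=(\Phi_Q)\colon \Q A(S)\to\Q^{Cl(S)}$ is a linear isomorphism.
\end{lem}

\begin{proof}
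A subgroup $Q$ fixes a point of $S/R$ exactly when it is conjugate to a
subgroup of $R$. If the classes are listed by the size of their subgroups, the
matrix of $\Phi$ is therefore triangular with non-zero diagonal entries.
\end{proof}

For a $p$-group, the coordinate $c_Q$ can be computed in the normalizer of $Q$.

\begin{lem}\label{lemLocal}
Let $Q\leq S$ and $N=N_SQ$. For every $X\in\Q A(S)$ we have
\[c_Q(X)=c_Q(X|_N),\]
where the right-hand side is the coefficient of $[N/Q]$ in $\Q A(N)$.
\end{lem}

\begin{proof}
By linearity we may assume that $X$ is an $S$-set. Let $x\in X$ have stabilizer
$S_x$. A proper subgroup of the $p$-group $S_x$ is never its own normalizer in
$S_x$, so $S_x\cap N=Q$ if and only if $S_x=Q$. Thus the points with stabilizer
exactly $Q$ are the same for $S$ as for $N$. Counted by $S$-orbits they number
$|N/Q|\,c_Q(X)$, and counted by $N$-orbits they number $|N/Q|\,c_Q(X|_N)$.
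\end{proof}

\section{Stable sets for a fusion system}

From now on $\cF$ is a saturated fusion system over $S$, and $\cP$ consists of
one fully normalized subgroup from each $\cF$-conjugacy class. For $Q\leq S$ we
write $Q^*$ for the member of $\cP$ that is $\cF$-conjugate to $Q$. Put
\[\Q A(\cF)=\{X\in\Q A(S) : \ph^*X=X|_P
\text{ for every $\ph\colon P\to S$ in $\cF$}\}.\]
Then $A_+(\cF)$ consists of the vectors in this subspace whose coordinates all
lie in $\N$. The following description by marks is well known; see
\cite[Lemma 4.1]{Reeh}, where it is credited to \cite{Gelvin}.

\begin{lem}\label{lemDimension}
An element $X\in\Q A(S)$ lies in $\Q A(\cF)$ if and only if its marks are
constant on $\cF$-conjugacy classes. Hence $\dim\Q A(\cF)=|\cP|$.
\end{lem}

\begin{proof}
For $\ph\colon P\to S$ in $\cF$ and $R\leq P$ we have
$\Phi_R(\ph^*X)=\Phi_{\ph R}(X)$. By Lemma \ref{lemMarks} for the group $P$,
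the equation $\ph^*X=X|_P$ therefore says that $\Phi_{\ph R}(X)=\Phi_R(X)$ for
all $R\leq P$. Letting $\ph$ vary gives the first claim. The second follows
from Lemma \ref{lemMarks} for $S$.
\end{proof}

\subsection{Proving Theorems A and B}\label{secProof}

Extend $\cP$ to a set of representatives $Q_1,\dotsc,Q_n$ for $Cl(S)$. List
larger subgroups first, and among subgroups of equal order list the members of
$\cP$ first.

For each $Q_i\notin\cP$, put $N_i=N_SQ_i$ and use Lemma \ref{lemNormalizer} to
choose $\ph_i\colon N_i\to S$ in $\cF$ with $\ph_iQ_i=Q_i^*$. For
$1\leq j\leq n$ let
\[m_{ij}=c_{Q_i}\bigl(\ph_i^*(S/Q_j)\bigr)\in\N\]
be the number of orbits isomorphic to $N_i/Q_i$ when $N_i$ acts on $S/Q_j$
through $\ph_i$. With these choices Theorem B holds for all rational vectors.

\begin{thmB}
An element $X\in\Q A(S)$ lies in $\Q A(\cF)$ if and only if
\begin{equation}\label{eqSystem}
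c_{Q_i}(X)=\sum_{j<i}m_{ij}\,c_{Q_j}(X)\qquad\text{for every }Q_i\notin\cP.
\end{equation}
\end{thmB}

\begin{proof}
Let $X\in\Q A(\cF)$ and $Q_i\notin\cP$. Lemma \ref{lemLocal}, stability and
linearity give, in turn,
\[c_{Q_i}(X)=c_{Q_i}(X|_{N_i})=c_{Q_i}(\ph_i^*X)
=\sum_{j=1}^n m_{ij}\,c_{Q_j}(X).\]
If $m_{ij}\neq0$, then $\ph_iQ_i=Q_i^*$ fixes a point of $S/Q_j$, so either
$|Q_j|>|Q_i|$ or $Q_j=Q_i^*$. In both cases $j<i$. Hence $X$ satisfies
\eqref{eqSystem}.

In a solution of \eqref{eqSystem} the coordinates indexed by $\cP$ can be
prescribed arbitrarily, and they determine the others one after another. The
solution space therefore has dimension $|\cP|$. It contains $\Q A(\cF)$, which
has the same dimension by Lemma \ref{lemDimension}, so the two spaces are
equal.
\end{proof}

\begin{thmA}
The map $(c_P)_{P\in\cP}\colon A_+(\cF)\to\N^\cP$ is an isomorphism of monoids.
The preimages $\alpha_P$ of the unit vectors are precisely the irreducible
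$\cF$-stable sets, and $X=\sum_{P\in\cP}c_P(X)\,\alpha_P$ is the only
decomposition of $X\in A_+(\cF)$ into irreducibles.
\end{thmA}

\begin{proof}
Each vector in $\N^\cP$ extends to exactly one solution of \eqref{eqSystem}.
All coordinates of that solution lie in $\N$, because the $m_{ij}$ do. By
Theorem B the additive map $(c_P)_{P\in\cP}$ is thus a bijection
$A_+(\cF)\to\N^\cP$. The remaining claims hold in $\N^\cP$, hence in
$A_+(\cF)$.
\end{proof}

\subsection{The irreducible stable sets}\label{secBasis}

Repeated substitution in \eqref{eqSystem} makes the generators explicit. For
$P=Q_k\in\cP$ and $Q_i\notin\cP$ it gives
\begin{equation}\label{eqFormula}
c_{Q_i}(\alpha_P)=\sum m_{i_0i_1}m_{i_1i_2}\dotsm m_{i_{\ell-1}i_\ell},
\end{equation}
summed over all sequences $i=i_0>i_1>\dotsb>i_\ell=k$ such that none of
$Q_{i_0},\dotsc,Q_{i_{\ell-1}}$ lies in $\cP$. We check that these sets have
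the properties listed in \cite[Proposition 4.8]{Reeh}.

\begin{cor}\label{corBasis}
Let $P\in\cP$ and $Q\leq S$.
\begin{enumerate}
\item If $\Phi_Q(\alpha_P)\neq0$, then $Q\lesssim_\cF P$.
\item If $Q\sim_\cF P$, then $\Phi_Q(\alpha_P)=|W_SP|$.
\item If $Q$ is fully normalized, then $c_Q(\alpha_P)$ is $1$ when
$Q\sim_\cF P$ and $0$ otherwise.
\end{enumerate}
The set $\alpha_P$ depends only on the $\cF$-conjugacy class of $P$, and not on
the choices made above.
\end{cor}

\begin{proof}
If $m_{ij}\neq0$, then $Q_i^*$ fixes a point of $S/Q_j$, so
$Q_i\lesssim_\cF Q_j$. By \eqref{eqFormula}, every point stabilizer $R$ of
$\alpha_P$ therefore satisfies $R\lesssim_\cF P$. This proves (i). It also
shows that all $P$-fixed points of $\alpha_P$ lie in its single orbit $S/P$,
which contains $|W_SP|$ of them. Lemma \ref{lemDimension} now gives (ii).

If $Q$ is fully normalized, the morphism $\ph\colon N_SQ\to N_SQ^*$ of Lemma
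\ref{lemNormalizer} is an isomorphism. For stable $X$, two applications of
Lemma \ref{lemLocal} then give
\[c_Q(X)=c_Q(\ph^*X)=c_{Q^*}(X|_{N_SQ^*})=c_{Q^*}(X).\]
This proves (iii), and shows that the isomorphism in Theorem A is independent
of the choice of $\cP$.
\end{proof}

\begin{ex}
Let $\cF=\cF_S(A_6)$ with $S$ dihedral of order $8$. Up to conjugacy, the
subgroups of $S$ are $S$, a cyclic group $C$ of order $4$, two four-groups
$V_1,V_2$, the center $Z$, non-central subgroups $T_1<V_1$ and $T_2<V_2$ of
order $2$, and $1$. The only further identifications in $\cF$ are
$T_1\sim_\cF Z\sim_\cF T_2$, so $\cP=\{S,C,V_1,V_2,Z,1\}$.

We have $N_ST_a=V_a$ for $a=1,2$, and some element of $\Aut_\cF(V_a)$ carries
$T_a$ to $Z$. The coefficient of $c_R$ in the equation for $T_a$ is thus the
number of $V_a$-orbits in $S/R$ with stabilizer $Z$. The system
\eqref{eqSystem} becomes
\[c_{T_1}=c_C+c_{V_2}+2c_Z,\qquad c_{T_2}=c_C+c_{V_1}+2c_Z.\]
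For instance $\alpha_Z=[S/Z]+2[S/T_1]+2[S/T_2]$ and
$\alpha_{V_1}=[S/V_1]+[S/T_2]$. This agrees with \cite[Section 3]{GRY}, where
the generators are found by inverting an $8\times8$ and a $6\times6$ matrix.
\end{ex}

\appendix
\section{The ghost ring}\label{secGhost}

The \emph{Burnside ring} $A(\cF)$ consists of the vectors in $\Q A(\cF)$ with
integer coordinates. The proof of Theorem A, with $\Z$ in place of $\N$, shows
that the $\alpha_P$ form a $\Z$-basis of $A(\cF)$. In particular $A(\cF)$ is
the Grothendieck group of $A_+(\cF)$. The marks embed $A(\cF)$ as a subring of
the \emph{ghost ring} $\Z^\cP$. In \cite{Reeh} the cokernel is determined on
the way to Theorem A. Here it is a consequence, by the same index computation.

\begin{cor}[{\cite[Theorem B]{Reeh}}]
For $\xi\in\Z^\cP$ and $P\in\cP$, let $\Psi_P(\xi)$ be the residue of
$\sum_{sP\in W_SP}\xi_{(\langle s\rangle P)^*}$ modulo $|W_SP|$. This does not
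depend on the choice of fully normalized representative $P$, and the sequence
\[0\to A(\cF)\xrightarrow{\ \Phi\ }\Z^\cP\xrightarrow{\ \Psi\ }
\prod_{P\in\cP}\Z/|W_SP|\Z\to0\]
is exact.
\end{cor}

\begin{proof}
For two fully normalized representatives, Lemma \ref{lemNormalizer} gives an
isomorphism in $\cF$ between their normalizers, and this matches the terms of
the two sums.

For a stable set $X$, the orbit-counting lemma shows that
$\sum_{sP\in W_SP}|X^{\langle s\rangle P}|$ is $|W_SP|$ times the number of
$W_SP$-orbits in $X^P$. Hence $\Psi\Phi=0$. The sum defining $\Psi_P(\xi)$ is
$\xi_P$ plus terms indexed by larger subgroups, so $\Psi$ is surjective and its
kernel has index $\prod_P|W_SP|$. By Corollary \ref{corBasis}, the matrix
$(\Phi_Q(\alpha_P))_{Q,P\in\cP}$ is triangular with diagonal entries $|W_SP|$.
So $\Phi$ is injective and its image has the same index as $\ker\Psi$, which
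forces the two to be equal.
\end{proof}

\end{document}
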